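\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsfonts,amsthm}
\usepackage{indentfirst}

\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
  {\renewcommand\theinnercustomthm{#1}\innercustomthm}
  {\endinnercustomthm}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\F}{\mathbb{F}}

\begin{document}

\title{Newton Expansions and DP-coloring of Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Kaul and Mudrock (2020) used the Combinatorial Nullstellensatz to show that a nonzero coefficient of the graph polynomial over a finite field guarantees a DP-coloring from every good cover with large enough lists. We give a short proof of this theorem from the definitions. When the polynomial of the cover is written in the Newton basis of the lists, the index of a minimal nonzero term is itself a coloring. We also reprove their theorem on cones of bipartite graphs in a few lines, with no algebra, and we recover their sufficient condition for $\chi_{DP}(G) \leq 3$.
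\end{abstract}

\section{Introduction}\label{intro}

Graphs in this note are finite and simple, and $[n] = \{1, \ldots, n\}$. The \emph{cone} $K_1 \vee G$ is obtained from $G$ by adding a \emph{universal vertex} adjacent to all of $V(G)$. An \emph{index} is a vector $k = (k_1, \ldots, k_n)$ of nonnegative integers, and $\ell \leq k$ means that $\ell_i \leq k_i$ for all $i \in [n]$. We abbreviate $\prod_{i=1}^n x_i^{k_i}$ to $x^k$, and we write $[x^k]_F$ for the coefficient of $x^k$ in a polynomial $F$. Degree always means total degree. For a prime power $t$, the field with $t$ elements is $\F_t$.

\subsection{Graph Polynomials and the Combinatorial Nullstellensatz}\label{history}

If $V(G) = \{v_1, \ldots, v_n\}$, the \emph{graph polynomial} of $G$ is
$$f_G = \prod_{v_iv_j \in E(G), \; i<j} (x_i - x_j).$$
Alon and Tarsi~\cite{AT92} discovered that a single nonzero coefficient of $f_G$ yields list colorings of $G$. The principle behind their result is Alon's Combinatorial Nullstellensatz~\cite{A99}: if a polynomial $F$ over a field has degree $\sum_i k_i$ and $[x^k]_F \neq 0$, then $F$ is nonzero somewhere on every grid $S_1 \times \cdots \times S_n$ with $|S_i| > k_i$ for all $i$.

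The standard proofs of this principle are of three kinds (see the survey of Rote~\cite{R23}). Alon reduces $F$ modulo the polynomials $\prod_{a \in S_i}(x_i - a)$ and then counts roots, by induction on $n$. A second approach constructs weights, by interpolation or duality, that express $[x^k]_F$ as a weighted sum of the values of $F$ on a grid~\cite{KP12, K09, L10, S08}. The third, and the simplest that we know of, is due to Micha\l ek~\cite{M10}. He supposes that $F$ vanishes on the grid, divides $F$ by a linear factor, shows that the remainder vanishes on the grid, deduces that the quotient is a counterexample on a smaller grid, and finishes by induction on the degree.

\subsection{DP-coloring and Good Covers}

DP-coloring is a generalization of list coloring due to Dvo\v{r}\'{a}k and Postle~\cite{DP18}. We describe it in terms of covers, as in~\cite{BKP17, KM20}. A \emph{cover} $\mathcal{H} = (L,H)$ of $G$ consists of a graph $H$ and a partition of $V(H)$ into cliques $L(v)$, one for each $v \in V(G)$. For distinct $u$ and $v$, the edges between $L(u)$ and $L(v)$ must form a matching, and this matching must be empty when $uv \notin E(G)$. An \emph{$\mathcal{H}$-coloring} of $G$ is an independent set of $H$ with one vertex in each $L(v)$. The graph $G$ is \emph{$f$-DP-colorable} if it has an $\mathcal{H}$-coloring for each cover in which $|L(v)| = f(v)$ for all $v$. The least constant $f$ for which this holds is $\chi_{DP}(G)$.

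Kaul and Mudrock~\cite{KM20} singled out a class of covers to which the graph polynomial applies. A \emph{prime cover of order $t$} is a cover with $|L(v)| \leq t$ for all $v$, where $t$ is a prime power. The vertices of each $L(v)$ can then be named $(v,a)$ using distinct \emph{labels} $a \in \F_t$. The cover is \emph{good} if the labels can be chosen so that each edge $v_iv_j$ with $i<j$ has a constant $\beta_{i,j} \in \F_t$ satisfying
\begin{equation}\label{eq: good}
(v_i,a)(v_j,b) \in E(H) \quad \Longrightarrow \quad a - b = \beta_{i,j}.
\end{equation}
A good cover will always come with such labels and constants.

\subsection{Outline of the Results}

Our aim is a direct proof of the main theorem of~\cite{KM20}, which is Theorem~3 there.

\begin{thm}[\cite{KM20}]\label{thm: main}
Suppose $\mathcal{H} = (L,H)$ is a good prime cover of order $t$ of a graph $G$ with vertices $v_1, \ldots, v_n$, and regard $f_G$ as a polynomial over $\F_t$. Then $G$ has an $\mathcal{H}$-coloring provided that $[\prod_{i=1}^n x_i^{t_i}]_{f_G} \neq 0$ and $|L(v_i)| > t_i$ for all $i \in [n]$.
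\end{thm}

The proof in~\cite{KM20} hands the polynomial $\prod (x_i - x_j - \beta_{i,j})$ to the Combinatorial Nullstellensatz, which does the work of finding a coloring. The same is true of the later treatment over arbitrary fields by Bosek, Grytczuk, Gutowski, Serra, and Zaj\c{a}c~\cite{BG20}. So, the simplest complete proof of Theorem~\ref{thm: main} previously known to us is the reduction in~\cite{KM20} followed by Micha\l ek's induction.

In Section~\ref{good} we keep the polynomial of~\cite{KM20}, rewrite it once, and evaluate it at one point, where only one term survives. The proof quotes no theorem. It needs no root counting, no interpolation weights, and no descent through smaller counterexamples.

The rewriting uses the Newton basis, whose triangular vanishing pattern is classical in interpolation theory (see~\cite{GS00}, and see~\cite{AK26} for a recent use in combinatorics). The closest earlier argument is Micha\l ek's, since repeated division by linear factors is one way to compute a Newton expansion. Schauz's on-line Nullstellensatz~\cite{S10}, which processes one color at a time, is related in spirit. Our simplification is to replace the induction by the choice of a minimal term. We have not seen this shortcut in print, though it is elementary enough that others may have noticed it.

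In Section~\ref{cone} we turn to the principal application of Theorem~\ref{thm: main} in~\cite{KM20}, which is Theorem~4 there.

\begin{thm}[\cite{KM20}]\label{thm: cone}
Suppose $G$ is connected and bipartite and has as many edges as vertices. Then $K_1 \vee G$ is $f$-DP-colorable, where $f$ is $2$ at the universal vertex and $3$ elsewhere.
\end{thm}

The original proof combines Theorem~\ref{thm: main}, a coefficient calculation with Schauz's Quantitative Combinatorial Nullstellensatz, a normal form for covers of trees, and a greedy coloring. We keep only the greedy coloring. Finally, in Section~\ref{three} we show that our proof of Theorem~\ref{thm: main} also gives the criteria of~\cite{KM20} for arbitrary prime covers of order $3$.

\section{Finding the Colorings Directly}\label{direct}

\subsection{Newton Expansions and Good Covers}\label{good}

The idea is to replace the power $x_i^r$ with the monic polynomial of degree $r$ whose roots are the first $r$ labels at $v_i$. The exponent $r$ can then be read as an instruction to skip $r$ labels and use the next one.

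\begin{customthm}{\ref{thm: main}}
Suppose $\mathcal{H} = (L,H)$ is a good prime cover of order $t$ of a graph $G$ with vertices $v_1, \ldots, v_n$, and regard $f_G$ as a polynomial over $\F_t$. Then $G$ has an $\mathcal{H}$-coloring provided that $[\prod_{i=1}^n x_i^{t_i}]_{f_G} \neq 0$ and $|L(v_i)| > t_i$ for all $i \in [n]$.
\end{customthm}

\begin{proof}
Let $\tau = (t_1, \ldots, t_n)$, and let $a_{i,0}, a_{i,1}, \ldots$ run cyclically through the labels of $L(v_i)$, so that $a_{i,0}, \ldots, a_{i,t_i}$ are distinct. For each index $\ell$, put
$$N_\ell = \prod_{i=1}^n \; \prod_{0 \leq s < \ell_i} (x_i - a_{i,s}).$$
This is $x^\ell$ plus terms of smaller degree. So, working from the top degree down, we can write
$$F := \prod_{v_iv_j \in E(G), \; i<j} (x_i - x_j - \beta_{i,j}) = \sum_{\ell} c_\ell N_\ell$$
with $c_\ell \in \F_t$, where $c_\ell = [x^\ell]_F$ in the top degree. The top-degree part of $F$ is $f_G$, and hence $c_\tau = [x^\tau]_{f_G} \neq 0$.

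Choose a minimal index $k \leq \tau$ with $c_k \neq 0$, and let $p = (a_{1,k_1}, \ldots, a_{n,k_n})$. Consider any $\ell \neq k$. If $\ell \leq k$, then $c_\ell = 0$ by minimality. Otherwise $\ell_i > k_i$ for some $i$, so $N_\ell$ has the factor $x_i - a_{i,k_i}$ and vanishes at $p$. Therefore
$$F(p) = c_k N_k(p) = c_k \prod_{i=1}^n \; \prod_{0 \leq s < k_i} (a_{i,k_i} - a_{i,s}) \neq 0.$$
Thus no factor of $F$ vanishes at $p$, and~\eqref{eq: good} shows that $\{(v_i, a_{i,k_i}) : i \in [n]\}$ is an $\mathcal{H}$-coloring.
\end{proof}

For an illustration, take $t=3$ and let $G$ be the cycle $v_1v_2v_3v_4$. Give each vertex the labels $0,1$ in this order, and let $\beta_{1,4} = 1$ and $\beta_{1,2} = \beta_{2,3} = \beta_{3,4} = 0$. With $\tau = (1,1,1,1)$, the terms of the expansion having index at most $\tau$ are
$$N_{(1,1,1,1)} - N_{(1,1,0,1)} - N_{(0,1,1,1)} + N_{(0,1,0,1)}.$$
The first term is the one supplied by $f_G$. The last is minimal, and it tells us to color the four vertices $0,1,0,1$.

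The argument for $F(p) \neq 0$ used neither the finiteness of the field nor the factorization of $F$. So, the same lines prove the Combinatorial Nullstellensatz itself.

\subsection{The Cone of a Bipartite Graph}\label{cone}

To prove Theorem~\ref{thm: cone}, we try one explicit coloring. If it fails, the offending edge tells us where to start a greedy coloring. The reduction to a cycle and the greedy step both appear in~\cite{KM20}. The trial coloring takes the place of the rest of the argument there.

\begin{customthm}{\ref{thm: cone}}
Suppose $G$ is connected and bipartite and has as many edges as vertices. Then $K_1 \vee G$ is $f$-DP-colorable, where $f$ is $2$ at the universal vertex and $3$ elsewhere.
\end{customthm}

\begin{proof}
Let $w$ be the universal vertex, and let $(L,H)$ be a cover with the given list sizes. The graph $G$ has exactly one cycle $C = u_1u_2 \cdots u_m$, and $m$ is even. It suffices to color $w$ and $C$. Indeed, if the other vertices are then taken in order of distance from $C$, each has three colors and only two previously colored neighbors.

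Write $L(w) = \{y,z\}$. The edges between $L(w)$ and $L(u_i)$ form a matching. So, we may write $L(u_i) = \{p_i, q_i, r_i\}$, where $p_i$ is the only possible neighbor of $y$ in $L(u_i)$ and $q_i$ is the only possible neighbor of $z$. If
$$\{z, p_1, r_2, p_3, r_4, \ldots, p_{m-1}, r_m\}$$
is independent, we are done. Otherwise $r_ip_j \in E(H)$ for some edge $u_iu_j$ of $C$, and so $r_i$ is adjacent to neither $q_j$ nor $r_j$. In this case choose $y$ and $r_i$, and follow the path $C - u_iu_j$ from $u_i$ to $u_j$. At each new vertex $u_h$, choose an element of $\{q_h, r_h\}$ that is not adjacent to the preceding choice. None of the choices on $C$ is adjacent to $y$, and the last one is not adjacent to $r_i$. So, they color $w$ and $C$.
\end{proof}

\section{Arbitrary Prime Covers of Order 3}\label{three}

Kaul and Mudrock observed that over $\F_3$ every matching satisfies a linear equation, whether or not the cover is good. Suppose $\mathcal{H} = (L,H)$ is a prime cover of order $3$ of a graph $G$ with vertices $v_1, \ldots, v_n$, labeled in any way. For each edge $v_iv_j$ with $i<j$, let $\varepsilon_{i,j} = -1$ if~\eqref{eq: good} holds for some $\beta_{i,j}$, and let $\varepsilon_{i,j} = 1$ otherwise. Put
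$$f_{\mathcal{H}} = \prod_{v_iv_j \in E(G), \; i<j} (x_i + \varepsilon_{i,j} x_j) \in \F_3[x_1, \ldots, x_n].$$

\begin{thm}[\cite{KM20}]\label{thm: three}
In this setting, $G$ has an $\mathcal{H}$-coloring provided that $[\prod_{i=1}^n x_i^{t_i}]_{f_{\mathcal{H}}} \neq 0$ and $|L(v_i)| > t_i$ for all $i \in [n]$.
\end{thm}

\begin{proof}
The matching from $L(v_i)$ to $L(v_j)$ extends to a permutation of $\F_3$, and the six permutations of $\F_3$ are the maps $a \mapsto \pm a + \gamma$ with $\gamma \in \F_3$. When $\varepsilon_{i,j} = 1$, the sign must be negative. So, for either value of $\varepsilon_{i,j}$, there is a $\beta_{i,j}$ such that $a + \varepsilon_{i,j} b = \beta_{i,j}$ whenever $(v_i,a)(v_j,b) \in E(H)$. The proof of Theorem~\ref{thm: main} now applies to $F = \prod (x_i + \varepsilon_{i,j} x_j - \beta_{i,j})$, whose top-degree part is $f_{\mathcal{H}}$.
\end{proof}

Applying Theorem~\ref{thm: three} to each cover with lists of size $3$ gives the following.

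\begin{cor}[\cite{KM20}]
Suppose that for every choice of signs, the polynomial $\prod_{v_iv_j \in E(G), \; i<j} (x_i \pm x_j)$ over $\F_3$ has a nonzero term in which all exponents are at most $2$. Then $\chi_{DP}(G) \leq 3$.
\end{cor}

\begin{thebibliography}{99}

\bibitem{AK26} A. Akhiiarov, M. Koshelev, A. Kupavskii, and A. Raigorodskii, A polynomial method over formal power series, arXiv:2610.39460, 2026.

\bibitem{A99} N. Alon, Combinatorial Nullstellensatz, \emph{Combin. Probab. Comput.} 8 (1999), 7--29.

\bibitem{AT92} N. Alon and M. Tarsi, Colorings and orientations of graphs, \emph{Combinatorica} 12 (1992), 125--134.

\bibitem{BKP17} A. Bernshteyn, A. Kostochka, and S. Pron, On DP-coloring of graphs and multigraphs, \emph{Siberian Math. J.} 58 (2017), 28--36.

\bibitem{BG20} B. Bosek, J. Grytczuk, G. Gutowski, O. Serra, and M. Zaj\c{a}c, Graph polynomials and group coloring of graphs, arXiv:2012.03230, 2020.

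\bibitem{DP18} Z. Dvo\v{r}\'{a}k and L. Postle, Correspondence coloring and its application to list-coloring planar graphs without cycles of lengths 4 to 8, \emph{J. Combin. Theory Ser. B} 129 (2018), 38--54.

\bibitem{GS00} M. Gasca and T. Sauer, Polynomial interpolation in several variables, \emph{Adv. Comput. Math.} 12 (2000), 377--410.

\bibitem{KP12} R. N. Karasev and F. V. Petrov, Partitions of nonzero elements of a finite field into pairs, \emph{Israel J. Math.} 192 (2012), 143--156.

\bibitem{KM20} H. Kaul and J. A. Mudrock, Combinatorial Nullstellensatz and DP-coloring of graphs, \emph{Discrete Math.} 343 (2020), 112115. Theorem numbers refer to arXiv:2003.01112.

\bibitem{K09} O. Kouba, A duality based proof of the Combinatorial Nullstellensatz, \emph{Electron. J. Combin.} 16 (2009), N9.

\bibitem{L10} M. Laso\'{n}, A generalization of Combinatorial Nullstellensatz, \emph{Electron. J. Combin.} 17 (2010), N32.

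\bibitem{M10} M. Micha\l ek, A short proof of Combinatorial Nullstellensatz, \emph{Amer. Math. Monthly} 117 (2010), 821--823.

\bibitem{R23} G. Rote, The generalized combinatorial Laso\'{n}--Alon--Zippel--Schwartz Nullstellensatz lemma, arXiv:2305.10900, 2023.

\bibitem{S08} U. Schauz, Algebraically solvable problems: describing polynomials as equivalent to explicit solutions, \emph{Electron. J. Combin.} 15 (2008), R10.

\bibitem{S10} U. Schauz, A paintability version of the Combinatorial Nullstellensatz, and list colorings of $k$-partite $k$-uniform hypergraphs, \emph{Electron. J. Combin.} 17 (2010), R176.

\end{thebibliography}

\end{document}
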